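# A short proof of the characterisation of positively finitely related profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kionke and Vannacci proved that a finitely presented profinite group is positively finitely related if and only if it has uniformly bounded exponential representation growth, and gave two further equivalent conditions. Their proof depends on a structure theorem of Jaikin-Zapirain and Pyber for groups of super-exponential subgroup growth. We give a short proof that avoids this theorem. It rests on the observation that a maximal subgroup of index $b$ is the zero set of a cocycle with values in a simple $\mathbb F_p$-module of dimension less than $b$.

## 1. Introduction

Subgroups of profinite groups are closed, homomorphisms and actions are continuous, and generation is topological. Simple modules are finite and are counted up to isomorphism. A sequence $(x_n)_{n\ge2}$ is *polynomially bounded* if there is a constant $a$ with $x_n\le n^a$ for all $n\ge 2$.

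Let $G$ be a finitely generated profinite group. We recall the definitions of [KV].

* $G$ is *positively finitely related* (PFR) if, for every epimorphism $f\colon\Gamma\to G$ from a finitely generated profinite group, there is an $\ell$ such that $\ell$ independent Haar-random elements of $\ker f$ generate $\ker f$ as a normal subgroup of $\Gamma$ with positive probability.
* A *minimal extension of degree $n$* is an epimorphism $\pi\colon E\to G$ of profinite groups whose kernel is a minimal normal subgroup of $E$ of order $n$. Two extensions are *isomorphic* if there is an isomorphism $E_1\to E_2$ commuting with the maps to $G$. Let $e_n$ be the number of isomorphism classes of minimal extensions of degree $n$.
* $G$ has *uniformly bounded exponential representation growth* (UBERG) if there is an $a$ such that, for all primes $p$ and all $k\geq 1$, it has at most $p^{ak}$ irreducible representations of dimension $k$ over $\mathbb F_p$. Equivalently, the number $u_n$ of simple $G$-modules of order $n$ is polynomially bounded.

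Finally, let $m_n$ be the number of open maximal left ideals of index $n$ in the completed group algebra $\widehat{\mathbb Z}[[G]]$.

**Theorem 1** (Kionke–Vannacci [KV, Theorem A]). *For a finitely presented profinite group $G$, the following are equivalent.*

1. *$G$ is PFR.*
2. *$G$ has polynomial minimal extension growth: $(e_n)$ is polynomially bounded.*
3. *$G$ has UBERG: $(u_n)$ is polynomially bounded.*
4. *$\widehat{\mathbb Z}[[G]]$ has polynomial maximal left ideal growth: $(m_n)$ is polynomially bounded.*

### The known proof

The difficulty is that (3) concerns only modules, while (1) and (2) also involve extensions with non-abelian kernel. To control these, one must show that UBERG forces at most exponential subgroup growth.

This is [KV, Proposition 5.4], which adapts [JP, Corollary 12.2]. It is deduced from a theorem of Jaikin-Zapirain and Pyber [JP, Theorem 10.2]: if $G$ has super-exponential subgroup growth, then for every $C$ there is a finite group with a unique minimal normal subgroup $\mathrm{Alt}(b)^s$ that occurs more than $C^{bs}$ times as a quotient of $G$. That theorem rests on the enumeration of transitive permutation groups in [JP], which uses the classification of finite simple groups.

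I know of no other proof. The later paper [CKV], for instance, quotes both Theorem 1 and the subgroup growth bound from [KV].

### What is new

We replace this step by an elementary proof of the following explicit bound. The proof uses neither the classification nor any structure theory of permutation groups. Write $s_n$ for the number of open subgroups of $G$ of index at most $n$.

**Theorem 2.** *Let $G$ be a $d$-generated profinite group, $p$ a prime and $c\ge0$. Suppose that, for every $n\ge1$, the group $G$ has at most $p^{cn}$ simple modules over $\mathbb F_p$ of dimension at most $n$. Then*
$$s_n\le p^{2(c+d+1)n}\qquad\text{for all }n\ge1 .$$

We also shorten the rest of the proof of Theorem 1. One description of extensions by generators and relations treats abelian and non-abelian kernels together, and one semidirect product gives (1)⇒(3). As a result we do not need second cohomology, the five-term exact sequence, the classification of extensions by couplings, Gaschütz's lemma or the Borel–Cantelli lemma, all of which are used in [KV].

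### What is assumed

Apart from textbook facts, the proof of Theorem 1 uses two standard consequences of the classification. Both are also used in [KV].

* **(S1)** Every finite simple group $S$ is generated by two elements [AG, Theorem B]. Hence $|\mathrm{Aut}\,S|\le|S|^2$.
* **(S2)** Up to isomorphism, there are at most two finite simple groups of any given order [KLST].

Some input of this kind is unavoidable. The minimal extensions of the trivial group are exactly the finite simple groups, so the case $G=1$ of Theorem 1 already asserts a polynomial bound for the number of simple groups of order $n$. We use (S1) and (S2) only in the final count of Section 3.

## 2. Counting subgroups

Let $L$ be a profinite group and $V$ a finite $L$-module. A *cocycle* is a continuous map $\delta\colon L\to V$ satisfying
$$\delta(gh)=\delta(g)+g\,\delta(h).$$
Its zero set is the stabiliser of $0$ in the affine action $v\mapsto gv+\delta(g)$, so it is an open subgroup. Applying this to the difference of two cocycles shows that a cocycle is determined by its values on a generating set.

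**Lemma 3.** *Let $H$ be a maximal open subgroup of a profinite group $L$, and let $p$ be any prime. There are a simple $L$-module $V$ over $\mathbb F_p$ with $\dim V<|L:H|$ and a cocycle $\delta\colon L\to V$ such that $H=\delta^{-1}(0)$.*

*Proof.* In the permutation module $\mathbb F_p[L/H]$, let $A$ be the submodule of vectors with coordinate sum zero. It has dimension $|L:H|-1\ge1$ and is spanned by the vectors $gH-H$ with $g\in L$. Let $V$ be any simple quotient of $A$, and let $\delta(g)$ be the image of $gH-H$ in $V$. The identity
$$ghH-H=(gH-H)+g(hH-H)$$
shows that $\delta$ is a cocycle. Its zero set is a subgroup containing $H$. It is not all of $L$, because the values of $\delta$ span $V\ne0$. By maximality it equals $H$. ∎

We combine the lemma with two familiar devices. One is to count subgroups one maximal step at a time (see [PS] and [LS, Chapter 3]). The other is to compare the representations of a group and of an open subgroup by induction (see [LM]).

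*Proof of Theorem 2.* We use induction on $n$, starting from $s_1=1$. Let $n\ge2$. Every proper open subgroup $H$ of index at most $n$ in $G$ is maximal in some open subgroup $L$, whose index $m=|G:L|$ is at most $n/2$. There are at most $s_{\lfloor n/2\rfloor}$ choices for $L$.

Fix $L$. By Lemma 3, $H$ is determined by a simple $L$-module $V$ over $\mathbb F_p$ with $\dim V\le n/m$, together with a cocycle $\delta\colon L\to V$.

*There are at most $np^{cn}$ choices for $V$.* The induced module $\mathrm{Ind}_L^GV$ has dimension $m\dim V\le n$. Let $W$ be a simple quotient of it. By Frobenius reciprocity, $V$ embeds in the restriction of $W$ to $L$. There are at most $p^{cn}$ possibilities for $W$, and each has at most $n$ composition factors as an $L$-module.

*Given $V$, there are at most $p^{dn}$ choices for $\delta$.* By Schreier's lemma, $L$ is generated by $md$ elements. So the number of cocycles is at most $|V|^{md}\le p^{(n/m)md}=p^{dn}$.

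Counting $G$ itself as well, and using $n+1\le p^n$, we obtain
$$s_n\le 1+n\,p^{(c+d)n}\,s_{\lfloor n/2\rfloor}\le p^{(c+d+1)n}\,s_{\lfloor n/2\rfloor}.$$
By induction $s_{\lfloor n/2\rfloor}\le p^{(c+d+1)n}$, and the theorem follows. ∎

## 3. Counting extensions

In this section $G$ has a profinite presentation with $d$ generators and $r$ relations. Thus we have an epimorphism $q\colon F\to G$, where $F$ is the free profinite group on $x_1,\dots,x_d$ and $\ker q$ is the normal closure of elements $w_1,\dots,w_r$.

Let $\pi\colon E\to G$ be an epimorphism whose kernel has been identified with a finite group $K$. Lifting the generators gives a homomorphism $\varphi\colon F\to E$ with $\pi\varphi=q$. Let $\alpha_i\in\mathrm{Aut}\,K$ be conjugation by $\varphi(x_i)$, and put $z_j=\varphi(w_j)\in K$. The next lemma is the classical way of writing down a presentation of an extension.

**Lemma 4.** *The data $(K;\alpha_1,\dots,\alpha_d;z_1,\dots,z_r)$ determine the extension up to isomorphism.*

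*Proof.* Form $B=K\rtimes F$, with $x_i$ acting as $\alpha_i$. Let $N$ be the normal closure in $B$ of the elements $z_j^{-1}w_j$, and let $\beta$ be the composite $B\to F\to G$. These objects depend only on the data. The image of $N$ in $F$ is $\ker q$, so $\ker\beta=KN$.

The map $\psi\colon B\to E$ given by $\psi(yx)=y\varphi(x)$, for $y\in K$ and $x\in F$, is an epimorphism with $\pi\psi=\beta$. It kills each $z_j^{-1}w_j$, so $N\le\ker\psi\le KN$. Since $\psi$ is injective on $K$, it follows that $\ker\psi=N$. Hence $E\to G$ is isomorphic to the extension $B/N\to G$ induced by $\beta$. ∎

**Proposition 5.** *Suppose that, for every $n\ge 2$, the group $G$ has at most $n^c$ simple modules of order at most $n$. Then*
$$e_n\le n^{c+3d+r+2}\qquad\text{for all }n\ge2 .$$

*Proof.* Let $K$ be the kernel of a minimal extension $E\to G$ of degree $n$. As a finite minimal normal subgroup, $K$ is a direct power of a simple group. We count the data of Lemma 4. Once $K$ is fixed, there are $n^r$ choices for $(z_1,\dots,z_r)$.

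*Case 1: $n$ is a prime power.* Then $K$ is abelian, and conjugation makes it a simple $G$-module. Identify it with one of at most $n^c$ fixed representatives. The module determines the $\alpha_i$, so $e_n\le n^{c+r}$.

*Case 2: $n$ is not a prime power.* Then $K\cong S^k$ with $S$ non-abelian simple, and $n=|S|^k\ge4^k$. As in [KV, Theorem 4.1], we sort the extensions by their action on the simple factors.

The $k$ factors are the minimal normal subgroups of $K$, so every automorphism of $K$ permutes them. By minimality, $E$ permutes them transitively. Since $K$ normalises each factor, this gives a transitive action of $G$, which is isomorphic to the action on $G/H$ for some open subgroup $H$ of index $k$. Fix in advance a numbering of the cosets of each open subgroup of $G$. We may then identify $K$ with $S^k$ in such a way that $G$ permutes the factors exactly as it permutes the numbered cosets of $H$.

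Now we count.

* There are at most $\log_4n$ values of $k$. By (S2), there are therefore at most $2\log_4n\le n$ pairs $(S,k)$.
* By Theorem 2 with $p=2$, there are at most $4^{(c+d+1)k}\le n^{c+d+1}$ choices for $H$.
* Given $H$, the permutation of the factors induced by each $\alpha_i$ is known. By (S1), this leaves $|\mathrm{Aut}\,S|^k\le n^2$ choices for each $\alpha_i$.

Hence $e_n\le n\cdot n^{c+d+1}\cdot n^{2d}\cdot n^r=n^{c+3d+r+2}$. ∎

## 4. Proof of Theorem 1

**(3)⇒(2).** If $(u_n)$ is polynomially bounded, then so are its partial sums. Apply Proposition 5.

**(2)⇒(1).** This is the usual union bound, as in [M] and [KV, Section 3]. Suppose that $e_n\le n^a$ for all $n$. Let $f\colon\Gamma\to G$ be an epimorphism with kernel $R$, where $\Gamma$ is generated by $t$ elements. Consider the proper open subgroups of $R$ that are normal in $\Gamma$, and let $\mathcal M$ be the set of maximal ones.

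Every proper subgroup $N$ of $R$ that is normal in $\Gamma$ lies in a member of $\mathcal M$. Indeed, $N$ is closed, so $R\not\le NU$ for some open normal subgroup $U$ of $\Gamma$, and we can enlarge $R\cap NU$ to a member of $\mathcal M$.

Fix a representative $\pi\colon E\to G$ of each isomorphism class of minimal extensions. If $M\in\mathcal M$ has index $n$ in $R$, then $\Gamma/M\to G$ is a minimal extension of degree $n$. So, for one of the $e_n$ representatives of degree $n$, the subgroup $M$ is the kernel of a homomorphism $\varphi\colon\Gamma\to E$ with $\pi\varphi=f$. Each generator of $\Gamma$ has at most $n$ possible images under such a $\varphi$. Thus $\mathcal M$ has at most $e_nn^t\le n^{a+t}$ members of index $n$ in $R$.

If $\ell$ elements of $R$ fail to generate it as a normal subgroup of $\Gamma$, they all lie in one member of $\mathcal M$. For $\ell\ge a+t+2$, this has probability at most
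$$\sum_{M\in\mathcal M}|R:M|^{-\ell}\le\sum_{n\ge2}n^{a+t-\ell}\le\sum_{n\ge2}n^{-2}<1 .$$

**(1)⇒(3).** Since $G$ is finitely generated, each $u_n$ is finite. List the simple $G$-modules as $V_1,V_2,\dots$, one from each isomorphism class, and form the profinite groups
$$P=\prod_iV_i,\qquad \Gamma=P\rtimes G .$$

Choose $v\in P$ with all coordinates non-zero, and let $Q$ be the closed submodule it generates. The image of $Q$ in $V_1\times\dots\times V_j$ maps onto each of the pairwise non-isomorphic simple modules $V_1,\dots,V_j$. It therefore has all of them as composition factors, and so it is the whole product. As this holds for all $j$, we have $Q=P$. Thus $v$ and $G$ generate $\Gamma$, and $\Gamma$ is finitely generated.

By (1), there is an $\ell$ such that $\ell$ random elements of $P$ generate $P$ as a normal subgroup of $\Gamma$ with positive probability. For this to happen it is necessary that, for each $i$, their $V_i$-coordinates do not all vanish. These events are independent for different $i$, so
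$$0<\prod_i\bigl(1-|V_i|^{-\ell}\bigr)\le\exp\Bigl(-\sum_{n\ge2}u_nn^{-\ell}\Bigr).$$
Hence the series converges, its terms are bounded, and $(u_n)$ is polynomially bounded.

**(3)⇔(4).** Here we follow [KV, Proposition 6.1]. Finite $G$-modules are the same as finite modules over $\Lambda=\widehat{\mathbb Z}[[G]]$. The open maximal left ideals of index $n$ in $\Lambda$ are exactly the annihilators of non-zero vectors in simple modules of order $n$. Such an ideal $I$ determines the module, which is isomorphic to $\Lambda/I$. Therefore
$$u_n\le m_n\le n\,u_n ,$$
and one sequence is polynomially bounded if and only if the other is. ∎
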